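\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vspace*{1.8cm}
\begin{center}
{\bf\LARGE Collective Combustion\\[.3cm] of Fractal Distributions}\\
\vspace{2cm}
{\bf Abstract:}\\[.3cm]
\parbox[t]{\textwidth}{
The fuel burned by a random cloud of interacting drops is derived from the
quasi-steady moving boundary problem. One scalar equation gives it with a
relative error of order $(\text{drop radius}/\text{cloud radius})^{1/2}$,
uniformly in the size distribution, the density and the time. The exponent is
optimal. A necessary and sufficient condition for perfect combustion follows.
Self-similarity of the distribution is neither necessary nor sufficient.}
\end{center}
\end{titlepage}

\section{Introduction}

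Atomization and microexplosion produce drops over a wide range of sizes.
Sotolongo and Lopez$^{[1]}$ described them by the fractal distribution
$n(r)\sim r^{-x-1}$, $r<R$, with $0<x<3$. They let each drop burn as if it were
alone, with $r^2$ decreasing at a constant rate $k$. The unburned fraction after
a time $\tau$ is then
$$i=(3-x)\int_{\xi_0}^1\xi^{-x-1}(\xi^2-\xi_0^2)^{3/2}d\xi,\qquad
\xi_0=\min\{1,\sqrt{k\tau}/R\}.\eqno(1)$$
Since $i\to0$ as $x\to3$, they identified perfect combustion with
self-similarity.

Drops in a cloud, however, compete for heat and oxygen. The theory of group
combustion$^{[2-5]}$ describes this by replacing them with a continuum of
sources. It has been applied to power-law sizes,$^{[2]}$ and it predicts that a
dense cloud burns inward from a thin sheath.$^{[2,3]}$ A similar model describes
dissolving bubbles.$^{[6]}$ In these works the passage to the continuum is a
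modelling step.

The rigorous results mostly concern the linear problem with drops of frozen
size. For $N$ random spheres of radius of order $1/N$, the fluctuations about the
continuum limit are of order $N^{-1/2}$.$^{[7,8]}$ Random radii have been treated
under a finite capacity density,$^{[9]}$ with rates under a stronger moment
condition.$^{[10]}$ These estimates are for a fixed capacity density, whereas for
$x\ge1$ the sum of the radii is infinite. For evolving particles, the closest
result we know is the limit theorem of Niethammer and Otto$^{[11]}$ for Ostwald
ripening with screening.

Our aim is to obtain the analogue of (1) for the full moving boundary problem.
The main result, (12) and (13) below, bounds the relative error of the continuum
description by an absolute constant times an optimal power of the ratio of drop
size to cloud size. The drops may have any sizes and shapes, may be infinitely
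many, and may burn unevenly or disappear. The same bound holds from isolated
burning to sheath burning. To our knowledge no such estimate was available, even
for equal spheres. From it we deduce the exact condition for perfect combustion
and the unburned matter of an emulsified spray.

\section{Combustion of an arbitrary body of fuel}

We keep the assumptions behind the $r^2$ law: liquid at rest, an unbounded
quasi-steady gas, fast chemistry and unit Lewis number. The gas phase then
reduces to one harmonic function$^{[4,5]}$ $\theta$, equal to $0$ on the liquid
and $1$ at infinity. The liquid surface recedes with speed
$\frac k2|\nabla\theta|$, which for one sphere gives $d(r^2)/dt=-k$. The
time-integrated form of this problem is classical.$^{[12,13]}$ We derive the
properties that we need.

Put $s=k\tau$ and
$$G\nu(z)=\frac1{2\pi}\int\frac{\nu(z')\,dz'}{|z-z'|},\qquad
D(\nu,\nu')=\int\nu\,G\nu'=\frac12\int\nabla G\nu\cdot\nabla G\nu'.\eqno(2)$$
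We write $D(\nu)$ for $D(\nu,\nu)$. Let $f$ be the initial density of fuel
volume, and $\nu$ the density of the part burned at time $\tau$. The surface law
reads $k\Delta\theta=2\partial_t\nu$. Hence $v=k\int_0^\tau\theta\,dt$ satisfies
$$0\le\nu\le f,\qquad v=s-G\nu\ge0,\qquad(f-\nu)\,v=0.\eqno(3)$$
We take (3) as the definition of a solution, for any integrable $f\ge0$ of
bounded support with $D(f)<\infty$.

The functional $J_s(\nu)=s\int\nu-\frac12D(\nu)$ is concave and continuous on the
set $0\le\nu\le f$, which is weakly compact in $L^1$. So it has a maximizer, and
this equals $f$ where $v>0$ and $0$ where $v<0$. Then
$$\int|\nabla(G\nu-s)_+|^2=2\int\nu\,(G\nu-s)_+=0,$$
so $v\ge0$ and (3) holds. Conversely, if (3) holds and $0\le\nu'\le f$, then
$$J_s(\nu)-J_s(\nu')=\int v\,(\nu-\nu')+\tfrac12D(\nu-\nu').\eqno(4)$$
Both terms are nonnegative, since $v\nu=vf$. The solution is therefore unique.

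Let $M(s)=\int\nu$ be the burned volume and $E(s)=J_s(\nu)$. Suppose that $w\ge0$
has finite Dirichlet integral and tends to $s$ at infinity. Then
$\int fw\ge\int\nu w=sM+\frac12\int\nabla G\nu\cdot\nabla w$, and completing the
square gives
$$E(s)\le\frac14\int|\nabla w|^2+\int fw,\qquad
\text{with equality for }w=v.\eqno(5)$$

We also have
$$M(s)=\max\Big\{\int\nu':\ 0\le\nu'\le f,\ G\nu'\le s\Big\}.\eqno(6)$$
Indeed, where $G\nu'>G\nu$ we have $v>0$, and so $\nu=f\ge\nu'$. Thus
$$\int|\nabla(G\nu'-G\nu)_+|^2=2\int(\nu'-\nu)(G\nu'-G\nu)_+\le0 .$$
Hence $G\nu'\le G\nu$, and $|z|\to\infty$ gives $\int\nu'\le M$. We call this
argument \emph{comparison}.

By (6), $M$ is nondecreasing and concave, with $M(0)=0$. Adding fuel raises $M$
by at least zero and at most the volume added. From
$J_{s'}(\nu)\le E(s')$, $D(\nu)\le sM$ and $J_{cs}(c\nu)=c^2E(s)$ we obtain,
respectively,
$$E(s)=\int_0^sM,\qquad\tfrac12sM\le E\le sM,\qquad
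E(cs)\ge c^2E(s)\quad(0<c<1).\eqno(7)$$
Finally, if the fuel lies in a ball of radius $R$, the inequality $G\nu\le s$ at
its centre gives
$$M(s)\le2\pi Rs.\eqno(8)$$
By concavity, $M$ is then Lipschitz with constant $2\pi R$.

\section{Combustion of a cloud of drops}

Let the cloud $\Omega$ be a bounded set that is a union of open balls of radius
$L$, for instance one such ball. The fuel consists of finitely or countably many
units with densities $f_j$, each contained in a ball of radius $R=\ep L$. A unit
may be a drop or a cluster of fragments. We assume
$$0<V=\sum_j\int f_j<\infty,\qquad\sum_jD(f_j)<\infty.$$
The second condition follows from the first when $f_j\le1$.

Each unit is given a uniformly random orientation, and its centre $Y_j$ is placed
uniformly in $\Omega$. All these choices are independent, and $\av{\cdot}$
denotes the average over them. From now on $f_j$ is the unit so placed. The
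quantities $\nu,v,M,E$ refer to the exact solution of (3) for $f=\sum f_j$.
Overlapping fuel is thus counted with multiplicity; we remove overlaps at the end
of the section. The volume fraction is $\phi=V/|\Omega|$. Since $\av f\le\phi$,
we have $\av{D(f)}\le\sum D(f_j)+D(\av f)<\infty$.

Let $m_j(a)$ and $e_j(a)$ be the values of $M$ and $E$ at $s=a$ for unit $j$
burning alone. We set them to zero for $a\le0$. The burned fraction without
interaction is
$$b(a)=\frac1V\sum_jm_j(a).\eqno(9)$$
It is continuous and nondecreasing, and it is positive and concave for $a>0$. The
continuum description, integrated in time, is
$$\Delta u=2\mu,\qquad\mu=\phi\,b(u)\,\chi_\Omega,\qquad u(\infty)=s,\eqno(10)$$
where $\chi_\Omega$ is the indicator of $\Omega$. Its unique solution
$u=s-G\mu$ is the minimizer in the convex problem
$$\bar E(s)=\min_{u(\infty)=s}\Big[\frac14\int|\nabla u|^2
+\sum_j\av{e_j(u(Y_j))}\Big].\eqno(11)$$
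It is of class $C^1$ because $\mu$ is bounded, and $0\le u\le s$ by the maximum
principle.

Put $\bar M=\int\mu$ and $a_j=u(Y_j)$. The function $\bar E$ is convex, and
adding a constant to $u$ in (11) shows that $\bar E'=\bar M$. Moreover
$$\frac14\int|\nabla u|^2=\frac12D(\mu),\qquad
\sum_j\av{(s-a_j)m_j(a_j)}=D(\mu).$$
Applying (7) to each unit now gives $\frac12s\bar M\le\bar E\le s\bar M$.

\medskip
\emph{There are absolute constants $C$ and $\ep_0>0$ such that, for every such
cloud with $\ep\le\ep_0$ and every $s>0$,}
$$\av{|M(s)-\bar M(s)|}\le C\ep^{1/2}\,\bar M(s),\eqno(12)$$
$$\int_0^s\bar M\ \le\ \av{\int_0^sM}\ \le\ (1+C\ep)\int_0^s\bar M.\eqno(13)$$

The proof has four steps, in which $C$ denotes various absolute constants. We
shall use
$$\av{|z-Y_j|^{-1}}\le\frac3{2L}\quad\text{for all }z.\eqno(14)$$
This holds because $|\Omega|\ge\frac43\pi L^3$ and, for a given volume, the
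average is largest for a ball centred at $z$.

\vskip.3cm\noindent
-\emph{First step: bounds on $u$ that do not depend on $\phi$ or $b$.}
We show that, with $\Lambda=C_0s/L$ and an absolute constant $C_0\ge1$,
$$|\nabla u|\le\Lambda,\qquad\Delta(u^2)\le4\Lambda^2,\qquad
s-u\le C\bar M/L.\eqno(15)$$

Let $a^*$ be the maximum of $u$ on $\bar\Omega$. It is positive, since otherwise
$\mu=0$ and $u=s$. Put $\kappa^2=2\phi b(a^*)/a^*$. Concavity of $b$ gives
$\Delta u\ge\kappa^2u\chi_B$ for every ball $B\subset\Omega$ of radius $L$. At
distance $\rho$ from the centre of $B$, the solution of
$\Delta u_B=\kappa^2u_B\chi_B$ with $u_B(\infty)=s$ is
$$u_B=\frac{s\sinh\kappa\rho}{\kappa\rho\cosh\kappa L}\quad(\rho\le L),\qquad
u_B=s-\frac s\rho\Big(L-\frac{\tanh\kappa L}\kappa\Big)\quad(\rho\ge L).$$
By comparison, $u\le u_B$ for each such $B$. Therefore
$$u(z)\le\frac sL\Big(\frac1\kappa+{\rm dist}(z,\Omega)\Big).$$
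In particular $\kappa a^*\le s/L$. It follows that
$0\le\Delta u\le\kappa^2a^*\le\kappa s/L$ and $u\Delta u\le s^2/L^2$.

For $z\in\bar\Omega$, the interior gradient estimate for Poisson's equation on
the ball of radius $1/\kappa$ about $z$ gives
$$|\nabla u(z)|\le C\big(\kappa\sup u+\kappa^{-1}\sup\Delta u\big)\le C_0s/L.$$
Outside $\bar\Omega$ the gradient is harmonic and vanishes at infinity, so the
bound holds there too. Since $\Delta(u^2)=2|\nabla u|^2+2u\Delta u$, the first
two claims in (15) follow.

For the third, suppose first that $u\ge s/2$ everywhere. Then $b(u)$ varies by at
most a factor $2$, so $\mu\le2\bar M/|\Omega|$, and (14) gives the claim.
Otherwise $G\mu>s/2$ at some point. Then $G\mu\ge s/4$ on the sphere of radius
$\rho=L/(4C_0)$ about that point. The mean of $G\mu$ on this sphere is at most
$\bar M/(2\pi\rho)$, so $s-u\le s\le C\bar M/L$.

\vskip.3cm\noindent
-\emph{Second step: the lower bound.}
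Let $\nu_j$ be the burned density of unit $j$, alone in its actual position, with
$s$ replaced by $a_j$. Then $\nu^*=\sum\nu_j$ lies between $0$ and $f$.

Averaged over the orientation, $\nu_j$ is radial about $Y_j$. By Newton's theorem
its potential is at most that of a point mass $m_j(a_j)$ at $Y_j$. Hence
$G\av{\nu^*}\le G\mu$, and by independence
$$\sum_{i\ne j}\av{D(\nu_i,\nu_j)}\le D(\av{\nu^*})\le D(\av{\nu^*},\mu)
\le D(\mu).$$
Since $J_s(\nu_j)=e_j(a_j)+(s-a_j)m_j(a_j)$, we obtain
$$\av E\ge\av{J_s(\nu^*)}\ge\sum_j\av{e_j(a_j)}+D(\mu)-\tfrac12D(\mu)
=\bar E.\eqno(16)$$

\vskip.3cm\noindent
-\emph{Third step: the upper bound.}
We insert in (5) a product with one factor for each unit, an idea borrowed from
the theory of quantum gases.$^{[14]}$ The factors will be normalized so that all
cross terms vanish on average, however dense the cloud is.

Put $\tilde u=(u-4\Lambda R)_+$. We first construct functions $0\le h_j\le1$,
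each depending only on the placement of unit $j$, such that
$$P_j=\frac14\int\tilde u^2|\nabla h_j|^2+\int f_j\tilde uh_j
\quad\text{satisfies}\quad
\av{P_j}\le\av{e_j(a_j)+C\Lambda R\,m_j(a_j)}.\eqno(17)$$

If $a_j\le3\Lambda R$, take $h_j=1$. Then $\tilde u$ vanishes on the unit and
$P_j=0$.

Otherwise write $a=a_j$, $m=m_j(a)$, $e=e_j(a)$, $W=G\nu_j$ and $\rho=|z-Y_j|$,
and set
$$\ell=\frac a\Lambda>3R,\qquad\delta=\frac32\Lambda R<\frac a2,\qquad
h_j=\min\Big\{1,\frac{a-W}{a-\delta}\Big\}.$$
We have $W\le a$ everywhere. By (8), $W\le aR/(\rho-R)$ for $\rho>R$. Thus
$W\le\delta$ and $h_j=1$ for $\rho\ge\ell$, and
$$P_j\le\Big(1-\frac\delta a\Big)^{-2}
\Big[\frac1{4a^2}\int_{\rho<\ell}u^2|\nabla W|^2
+\Big(1+\frac{\Lambda R}a\Big)\int f_j(a-W)\Big].$$

Average over the orientation with $Y_j$ fixed. This replaces $u^2$ by its mean on
the sphere of radius $\rho$, which by (15) is at most $a^2+\Lambda^2\rho^2$. For
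$\rho<2R$ we use $\int|\nabla W|^2=2D(\nu_j)\le2am$. For $\rho>2R$ we use
$|\nabla W|\le2m/(\pi\rho^2)$. Together with (8) these give
$$\int_{\rho<\ell}\rho^2|\nabla W|^2\le8R^2am+\frac{16}\pi m^2\ell
\le35\,Ram\,\ell .$$
By (5) and (7), $\frac14\int|\nabla W|^2+\int f_j(a-W)=e\le am$. The averaged
bracket is therefore at most $e+10\Lambda Rm$. The prefactor is at most
$1+9\Lambda R/a\le4$. This proves (17), with $C=49$.

The two bounds on $W$ also give $W/a\le2R/\rho$. So in both cases
$h_j\ge1-2R/|z-Y_j|$, and by (14)
$$n_j(z)=\av{h_j(z)^2}^{1/2}\ge\av{h_j(z)}\ge1-3\ep .$$
Put $H_j=h_j/n_j$. Then
$\nabla H_j=n_j^{-1}\big(\nabla h_j-H_j\av{H_j\nabla h_j}\big)$, and at almost
every $z$
$$\av{H_j^2}=1,\quad\av{H_j}\le1,\quad\av{H_j\nabla H_j}=0,\quad
\av{|\nabla H_j|^2}\le\frac{\av{|\nabla h_j|^2}}{(1-3\ep)^2}.\eqno(18)$$

Keep only the first $N$ units, and call the corresponding function $E_N$. Take
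$w=\tilde u\prod_{j\le N}H_j$. It is nonnegative and equals $\tilde u$ outside a
bounded set, so it tends to $s'=(1-4C_0\ep)s$. Independence and (18) give
$$\av{|\nabla w|^2}=|\nabla\tilde u|^2+\tilde u^2\sum_{j\le N}\av{|\nabla H_j|^2},
\qquad\av{f_jw}\le\frac{\av{f_j\tilde uh_j}}{1-3\ep}.\eqno(19)$$
Note that $\Lambda R\bar M=C_0\ep s\bar M\le2C_0\ep\bar E$. Hence (5), (17) and
(19) yield
$$\av{E_N(s')}\le\frac14\int|\nabla u|^2+(1-3\ep)^{-2}\sum_j\av{P_j}
\le(1+C\ep)\bar E(s).$$
By (7), $E_N(s)\le(s/s')^2E_N(s')$. As $N$ grows, $E_N$ increases to $E$, as one
sees by inserting $\min\{\nu,\sum_{j\le N}f_j\}$ in $J_s$. So
$\av E\le(1+C\ep)\bar E$. With (16), this proves (13).

\vskip.3cm\noindent
-\emph{Fourth step: the burned volume at a given time.}
The gap $Z=E-J_s(\nu^*)$ is nonnegative. By the last two steps,
$$\av Z\le C\ep\bar E.\eqno(20)$$
Put $M^*=\int\nu^*=\sum m_j(a_j)$. Since $s=v+G\nu$,
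$$s(M-M^*)=\int v\,(\nu-\nu^*)+D(\nu,\nu-\nu^*).$$
By (4), the first term lies in $[0,Z]$ and $D(\nu-\nu^*)\le2Z$. Also
$D(\nu)\le sM\le2E$. Two applications of the Cauchy--Schwarz inequality give
$$s\av{|M-M^*|}\le\av Z+2\av E^{1/2}\av Z^{1/2}\le C\ep^{1/2}s\bar M.$$

The sum $M^*$ has mean $\bar M$, and its terms are independent and nonnegative.
By the Lipschitz bound following (8) and the last bound in (15), each term ranges
over an interval of length at most $C\ep\bar M$. Its variance is at most this
length times its mean. Hence ${\rm Var}\,M^*\le C\ep\bar M^2$, and (12) is proved.

\vskip.3cm
The unburned fraction $I=1-M/V$ therefore obeys
$$\av{|I-\bar I|}\le C\ep^{1/2},\qquad
\bar I=\frac1{|\Omega|}\int_\Omega\big[1-b(u(z))\big]\,dz.\eqno(21)$$
For a fractal distribution, $\bar I$ is (1) with $k\tau$ replaced by the local
value $u(z)$ and averaged over the cloud.

For spheres and $\phi<1/8$, overlaps can be excluded. Place the drops in
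decreasing order of radius, and draw each centre again until the drop misses
those already placed. An attempt for drop $j$ fails with probability at most
$\sum_{i<j}\frac43\pi(2r_i)^3/|\Omega|\le8\phi$. The first attempts form the
independent cloud studied above, and the mean volume moved afterwards is at most
$8\phi V$. By (6), $M$ changes by at most the volume moved. So (21) holds for
these disjoint drops with the error $C\ep^{1/2}+8\phi$.

\section{Perfect combustion of a distribution}

Now let $\Omega$ be a ball of radius $L$ centred at the origin. Inside it,
$G\chi_\Omega=L^2-|z|^2/3$. The unburned density $\phi\chi_\Omega-\mu$ lies
between $0$ and $\phi$ and has integral $\bar IV$. Its potential is therefore at
most that at the centre of a full ball of the same content, namely
$\phi L^2\bar I^{2/3}$. Thus, in $\Omega$,
$$0\le u(z)-\Big(s-\phi L^2+\frac{\phi|z|^2}3\Big)\le\phi L^2\bar I^{2/3}.
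\eqno(22)$$

Let $S(s)=1-(1-s/\phi L^2)_+^{3/2}$, which is the burned fraction in the sheath
picture.$^{[3]}$ For $0\le a\le s$ we have
$$b(a)\,S(s-a)\le1-\bar I\le\min\{b(s),S(s)\}.\eqno(23)$$
The right side follows from $u\le s$, and from (22) with $u(0)\ge0$. For the
left side, let $\mu'$ equal $\phi b(a)$ on the outer shell that fills the
fraction $S(s-a)$ of $\Omega$, and zero elsewhere. Then $G\mu'\le s-a$. Wherever
$G\mu'>G\mu$ we have $u>a$, and so $\mu\ge\mu'$. Comparison gives
$\bar M\ge\int\mu'$, as claimed.

Consider a sequence of spherical clouds and times with $\ep\to0$ and
$$g=\frac{\phi L^2}{k\tau}\to g_\infty\in[0,\infty].$$
The sizes and shapes of the drops may vary freely along the sequence. We call the
combustion perfect if $I\to0$ in probability. By (21), this means $\bar I\to0$.

\medskip
\emph{The combustion is perfect if and only if}
$$g_\infty\le1\qquad\text{\emph{and}}\qquad b(c\,k\tau)\to1\quad
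\text{\emph{for every }}c>1-g_\infty.\eqno(24)$$

Suppose that $\bar I\to0$. Then (23) forces $g_\infty\le1$. For $c>1-g_\infty$,
(22) shows that eventually $u<cs$ on a fixed fraction of the cloud around its
centre. Hence $1-b(cs)=O(\bar I)\to0$.

Conversely, assume (24). By (22), $u/s\ge1-g+g|z|^2/3L^2$. If $g_\infty>0$, then
$b(u)\to1$ at every fixed $z/L\ne0$, and $\bar I\to0$ by dominated convergence.
If $g_\infty=0$, concavity gives $b(u)\ge(1-g)b(cs)/c$ for every $c>1$, with the
same conclusion. This proves (24). It holds for the disjoint drops as well,
provided $\phi\to0$.

When $g_\infty<1$, concavity reduces the second condition in (24) to
$b(k\tau-\phi L^2)\to1$. The cloud thus uses up a time $\phi L^2/k$, and the
drops must be able to burn alone in the time that remains.

We now specialize to the fractal distribution. To obtain actual drops, define
$r_j$ by $\int_{r_j}^Rn(r)dr=j$. The volume of a sphere and its burned volume
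both increase with $r$. Their sums therefore differ from the corresponding
integrals by at most $\frac43\pi R^3$. So $1-b(k\tau)$ equals (1) up to
$O(R^3/V)$, uniformly in $\tau$, and we assume $R^3/V\to0$.

In (1), the drops with $r<\xi R$ hold the fraction $\xi^{3-x}$ of the volume.
Those with $\xi\le\xi_0$ disappear. Those with $\xi\ge\xi_0^{1/2}$ keep at least
the fraction $(1-\xi_0)^{3/2}$ of their volume. Hence
$$(1-\xi_0)^{3/2}\big(1-\xi_0^{(3-x)/2}\big)\le i\le1-\xi_0^{3-x}.$$
Since $\xi_0\le\xi_0^{(3-x)/3}$, we see that $i\to0$ exactly when
$\xi_0^{3-x}\to1$. For $g_\infty<1$, perfect combustion is therefore equivalent to
$$(3-x)\,\log_+\frac{R^2}{k\tau-\phi L^2}\to0,\eqno(25)$$
where $\log_+$ is the positive part of the logarithm. This can hold for any fixed
$x$, so self-similarity is not necessary.

Nor is it sufficient. Let $x\to3$ with $R^2/k\tau$ bounded, so that $b(cs)\to1$
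for every $c>0$. Take $a=cs$ in (23), and then let $c\to0$. We find
$$I\to\Big(1-\frac1{g_\infty}\Big)_+^{3/2}\quad\text{in probability}.\eqno(26)$$
For $g_\infty=2$, a self-similar distribution leaves about $35\%$ of the fuel
unburned, whereas (1) tends to zero.

\section{Combustion of a spray of exploding drops}

Following [1], we treat an emulsified fuel in two stages, with no burning during
fragmentation. We must also specify where the fragments go.

\noindent
-Primary drops of radii $A_j\le{\cal R}$ and volumes $V_j$, with $\sum V_j=V$,
are placed independently and uniformly in a ball of radius $L$.

\noindent
-Each breaks into spheres of radii $\sigma_nA_j$, where $\sum\sigma_n^3=1$ and
$\sigma_n\le1/\beta$. Their centres are scattered independently and uniformly
over a ball of radius $\lambda A_j$ about the centre of the parent.

For a spherical cloud, the burned fraction $1-\bar I$ given by (10) depends on
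$\phi$ and $L$ only through $T=\phi L^2$. Denote it by ${\cal F}_T[b](s)$. Let
$b_0$ be the function (9) for spheres of radii $\sigma_n$. The fragments of one
parent form a cloud with $T=A_j^2/\lambda$ and $\ep=1/(\lambda\beta)$. We
therefore define
$$p={\cal F}_{1/\lambda}[b_0],\qquad
b_1(a)=\frac1V\sum_jV_j\,p(a/A_j^2),\qquad
I_T=1-{\cal F}_{\phi L^2}[b_1](k\tau).\eqno(27)$$

\emph{If $1/(\lambda\beta)$ and $2\lambda{\cal R}/L$ are at most $\ep_0$, the
exact unburned fraction of the whole spray satisfies}
$$\av{|I-I_T|}\le C\Big[(\lambda\beta)^{-1/2}+(\lambda{\cal R}/L)^{1/2}\Big]
(1-I_T).\eqno(28)$$

To prove this, regard the fragments of each parent as one unit, of radius at most
$2\lambda{\cal R}$. By scaling, $\av{D(f_j)}$ is proportional to $A_j^5$, so
$\sum D(f_j)$ is almost surely finite. The function $b$ of these units is random.
Applying (12) to each unit gives, for every $a$,
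$$\av{|b(a)-b_1(a)|}\le C(\lambda\beta)^{-1/2}b_1(a).$$
An extra independent random rotation of each unit does not change the law of the
spray. We may thus fix the arrangements inside the units and apply (12) to the
whole spray, with the function $b$.

It remains to replace $b$ by $b_1$. Let $u_1,\mu_1,\bar M_1$ solve (10) for
$b_1$. Multiply $\Delta(u-u_1)=2(\mu-\mu_1)$ by $\min\{1,(u-u_1)_+/\eta\}$,
integrate, and let $\eta\to0$. This gives $\int_{u>u_1}(\mu-\mu_1)\le0$. On the
rest of $\Omega$ we have $\mu-\mu_1\le\phi[b(u_1)-b_1(u_1)]$. The same argument
on the set $u<u_1$ gives the opposite bound, so
$$|\bar M-\bar M_1|\le\phi\int_\Omega|b(u_1)-b_1(u_1)|.\eqno(29)$$
As $u_1$ is not random, the right side has mean at most
$C(\lambda\beta)^{-1/2}\bar M_1$. This proves (28).

Suppose that the fragments approach self-similarity, so that $b_0(a)\to1$ for all
$a>0$. Then (23) gives $p(a)\to1-(1-\lambda a)_+^{3/2}$. This is the law of an
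unbroken drop with $k$ replaced by $\lambda k$, and by (23) no choice of fragment
sizes gives a larger $p$. The gain from a microexplosion is thus limited by the
distance over which it throws the fragments.

By (22), ${\cal F}_T[b](s)=1$ exactly when $b(s-T)=1$. If the largest radii
${\cal R}$ and $1/\beta$ are attained, it follows that $I_T=0$ exactly when
$$k\tau\ge\frac{{\cal R}^2}{\beta^2}+\frac{{\cal R}^2}\lambda+\phi L^2.\eqno(30)$$
The model of independent drops contains only the first term.

\section{Additional remarks}

-The exponent $1/2$ in (12) cannot be improved by any nonrandom formula. Take $N$
spheres of radius $R=1/N$ in the unit ball, with $s=R^2$. Then $\ep=1/N$,
$\phi=R^2$ and $u=R^2U$, where $U$ does not depend on $N$. Neither does
$\bar E/R^4$. Let $m$ and $e$ refer to the unit sphere, and put
$$U_j=U(Y_j),\qquad K_{ij}=\frac{m(U_i)\,m(U_j)}{2\pi|Y_i-Y_j|}.$$
By Newton's theorem, $D(\nu_i,\nu_j)\le R^6K_{ij}$, with equality unless
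$|Y_i-Y_j|<2R$. That event contributes $O(R^2)$ to $\av{K_{ij}}$. With (20) we
obtain
$$\frac E{R^4}=\frac1N\sum_j\big[e(U_j)+(1-U_j)m(U_j)\big]
-\frac1{N^2}\sum_{i<j}K_{ij}+O(1/N),$$
where remainders are measured in mean absolute value.

By (10), the mean of $K_{ij}$ at fixed $Y_j$ is $(1-U_j)m(U_j)$. Hoeffding's
decomposition$^{[15]}$ then writes $\sum_{i<j}K_{ij}$ as a constant, plus
$(N-1)\sum_j(1-U_j)m(U_j)$, plus a sum of uncorrelated centred pair terms. The
last sum is $O(N)$, because $\av{K_{ij}^2}<\infty$. Hence
$$\frac E{R^4}=c_N+\frac1N\sum_je(U_j)+O(1/N),\eqno(31)$$
with $c_N$ nonrandom. The function $U$ is not constant in $\Omega$, and $e$ is
strictly increasing. By the central limit theorem, for large $N$ the mean
distance from $E$ to any constant is at least $c\,\ep^{1/2}\bar E$, with $c>0$
fixed. Recall that $E=\int_0^sM$ and $\bar E=\int_0^s\bar M$. Every nonrandom
prediction of $M$ therefore has mean error at least $c\,\ep^{1/2}\bar M$ at some
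time up to $\tau$.

\vskip.5cm\noindent
-The initial burning rate gives an estimate for frozen drops. Take finitely many
spheres in a spherical cloud, and normalize capacity so that a sphere of radius
$r$ has capacity $r$. The ratio $E/s^2$ is the maximum of $J_1$ over
$0\le\nu\le f/s$. By Gauss's principle it tends, as $s\to0$, to $\pi$ times the
capacity of the union of the spheres. In the same limit (10) becomes linear, with
the solution $u_B$ of the first step and $\kappa^2=3\sum r_j/L^3$. Thus (13) gives
$$L-\frac{\tanh\kappa L}\kappa\le\av{\rm Cap}\le
(1+C\ep)\Big(L-\frac{\tanh\kappa L}\kappa\Big),\eqno(32)$$
whatever the number of spheres. For one sphere of radius $R$ the left side is
$R\,[1-\frac65\ep+O(\ep^2)]$, while the capacity is $R$. The order $\ep$ in (13)
is therefore optimal too.

\section{Conclusions}

For a random cloud of small drops, the sizes and shapes enter the burned volume
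only through the burning law $b$ of the isolated drops. Equation (10) accounts
for their interaction, with the optimal error (12) at all densities and times.
Perfect combustion is decided by (24). It requires a sufficiently fine
distribution and also a time $\phi L^2/k$ that fragmentation does not shorten.
For emulsions, the spreading factor $\lambda$ must be considered together with
the scale exponents.

These statements concern the quasi-steady model with drops at rest. Convection,
transients in the gas and finite reaction rates lie outside it, and we have not
optimized the constants $C$ and $\ep_0$.

\end{document}
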